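\documentclass[12pt, a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{bbm}
\usepackage{mathtools}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\define}{\vcentcolon =}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A converse to Lenglart's domination inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

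\maketitle

\begin{abstract}
Lenglart's inequality bounds the tail of $\sup_t X_t$ in terms of the law of $G_\infty$ whenever $X$ is dominated by a predictable non-decreasing process $G$. We show that, for every law of $G_\infty$, a single pair of continuous processes attains this bound at all levels at once. We determine all possible pairs of laws of $\sup_t X_t$ and $G_\infty$, both in general and for non-decreasing $X$. This extends the sharpness results of Geiss and Scheutzow from powers to arbitrary non-decreasing functions. It also gives a necessary and sufficient condition for an inequality $\E[\Phi(\sup_t X_t)]\leq\E[\Psi(G_\infty)]$, and the optimal constant $\e/(\e-1)$ in place of $2$ in the concave inequality of Lenglart and Pratelli. For the joint law of $\sup_t X_t$ and $G_\infty$, we prove that the exact converse is false, but that it holds up to a universal factor.
\end{abstract}

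\noindent\textbf{MSC2020 subject classifications:} 60G44, 60G40, 60G42, 60E15

\section{Introduction}

This note determines what Lenglart's domination relation implies about the law of the supremum of the dominated process. Geiss and Scheutzow \cite{GS} showed that the constant in Lenglart's moment inequality cannot be lowered. We show that the underlying tail estimate cannot be lowered either, for any law of the dominating variable, and that it is the only restriction on the two laws. We then ask whether the same is true for the joint law.

Filtrations are assumed to satisfy the usual conditions. We call $(X,G)$ a \emph{dominated pair} if $X$ and $G$ are non-negative, adapted and right-continuous, $G$ is predictable and non-decreasing, and
\[
\E[X_\tau\mid\F_0]\leq\E[G_\tau\mid\F_0]\qquad\text{for all bounded stopping times }\tau.
\]
The pair is \emph{monotone} if $X$ is non-decreasing as well. We write $X^*\define\sup_{t\geq0}X_t$ and $G_\infty\define\sup_{t\geq 0}G_t$, and we always assume $G_\infty<\infty$ almost surely.

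\begin{theorem}[Lenglart's inequality]\label{th:lenglart}
Every dominated pair satisfies
\begin{equation}\label{eq:lenglart}
c\,\PP[X^*>c,\ G_\infty\leq d]\leq\E[G_\infty\wedge d]\qquad\text{for all }c>0,\ d\geq0.
\end{equation}
Consequently, $\E[(X^*)^p]\leq c_p\,\E[G_\infty^p]$ for $p\in(0,1)$, where $c_p\define\frac{p^{-p}}{1-p}$.
\end{theorem}

The result goes back to Lenglart \cite{Lenglart}. The value $c_p$ is from Revuz and Yor \cite[Exercise IV.4.30]{RY}; for the present generality see Mehri and Scheutzow \cite[Lemma 2.2]{MS}. Answering a question in \cite{RY}, Geiss and Scheutzow \cite[Theorems 2.1 and 2.2]{GS} proved that $c_p$ is optimal and that the optimal constant for monotone pairs is $p^{-p}$. The latter constant had been found for sums of non-negative random variables by Garsia and Wang, see \cite{Wang}. Geiss \cite{GeissConvex,GeissConcave} subsequently obtained sharp constants for the $p$-th moments in stochastic Gronwall and Bihari--LaSalle inequalities.

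For functions other than powers there is the following estimate from \cite[Proposition I]{Lenglart} and \cite[Proposition 1.2]{Pratelli}; see also \cite[Theorem 20.1]{Burkholder}. Let $\C$ be the class of concave non-decreasing functions $F\colon[0,\infty)\to[0,\infty)$ with $F(0)=0$.

\begin{proposition}[Lenglart, Pratelli]\label{prop:LP}
Let $(X,G)$ be a dominated pair starting in $0$, let $\tau$ be a finite stopping time, $F\in\C$ and $\kappa>0$. Then $\E[F(\kappa X_\tau)]\leq(1+\kappa)\,\E[F(G_\tau)]$.
\end{proposition}

We show that the optimal constant here is $\kappa/(1-\e^{-\kappa})$, see Corollary \ref{cor:constants}.

Apart from \cite{GS}, the closest earlier work is that of Gushchin \cite{Gushchin}. He characterized the joint laws of the \emph{terminal values} of a non-negative submartingale of class (D) starting in $0$ and of its compensator; see also Borzykh \cite{Borzykh}. Our subject is the supremum, and we assume no integrability. In this respect Theorem \ref{th:main} is a counterpart of the classical description of the possible maxima of a martingale with given terminal law \cite{BD,KR}.

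Our extremal processes have the same two stages as those in \cite{GS}: one jump at a random time, followed by a non-negative continuous martingale. Single jump processes and comonotone couplings are also used in \cite{Gushchin}. What allows us to treat every law is the choice of the jump size, which we read off from the optimized form of \eqref{eq:lenglart}. In general $G$ is then not the compensator of the jump, see Remark \ref{rmk:examples}.

\section{Main results}

In existence statements we are free to choose the probability space and the filtration. Let $\mu$ be a probability measure on $[0,\infty)$ and let $\gamma$ have law $\mu$. For $c,d\geq0$ set
\begin{gather*}
S(d)\define\PP[\gamma>d],\qquad I(d)\define\E[\gamma\wedge d]=\int_0^dS(t)\,\dd t,\\
K_\mu(c)\define\inf_{d\geq0}\big(I(d)+cS(d)\big).
\end{gather*}
If $G_\infty$ has law $\mu$, then \eqref{eq:lenglart} gives $\PP[X^*>c]\leq K_\mu(c)/c$.

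As an infimum of non-decreasing affine functions, $K_\mu$ is concave and non-decreasing. Moreover, $0\leq K_\mu(c)\leq c$, and $K_\mu(c)/c\to0$ as $c\to\infty$. The right derivative of $K_\mu$ is therefore the tail function of a finite random variable $Y_\mu\geq0$, whose law is determined by
\begin{equation}\label{eq:Y}
\E[Y_\mu\wedge c]=K_\mu(c)\qquad\text{for all }c\geq0.
\end{equation}
If $V$ is uniformly distributed on $(0,1)$ and independent of $Y_\mu$, then
\begin{equation}\label{eq:YV}
\PP[Y_\mu/V>c]=\E[1\wedge (Y_\mu/c)]=K_\mu(c)/c\qquad\text{for all }c>0.
\end{equation}

\begin{theorem}[Converse of Lenglart's inequality]\label{th:main}
Let $\mu$ and $\nu$ be probability measures on $[0,\infty)$. A dominated pair with $G_\infty\sim\mu$ and $X^*\sim\nu$ exists if and only if
\begin{equation}\label{eq:main}
\nu((c,\infty))\leq K_\mu(c)/c\qquad\text{for all }c>0.
\end{equation}
Moreover, for every $\mu$ there is a dominated pair of continuous processes starting in $0$ such that $G_\infty\sim\mu$ and
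\[
\PP[X^*>c]=\inf_{d\geq0}\Big(\frac1c\,\E[G_\infty\wedge d]+\PP[G_\infty>d]\Big)\qquad\text{for all }c>0.
\]
In particular, for every non-decreasing $\Phi\geq0$, the maximum of $\E[\Phi(X^*)]$ over all dominated pairs with $G_\infty\sim\mu$ equals $\E[\Phi(Y_\mu/V)]$.
\end{theorem}

For monotone pairs the factor $1/V$ disappears, and the stochastic order is replaced by the increasing concave order.

\begin{theorem}[Monotone version]\label{th:monotone}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\xi$ and $\gamma$ be finite non-negative random variables. A monotone dominated pair with $(X^*,G_\infty)\sim(\xi,\gamma)$ exists if and only if
\begin{equation}\label{eq:gushchin}
\E[\xi\one_{\{\gamma\leq d\}}]\leq\E[\gamma\wedge d]\qquad\text{for all }d\geq0.
\end{equation}
\item[(b)] Let $\mu$ and $\nu$ be probability measures on $[0,\infty)$. A monotone dominated pair with $G_\infty\sim\mu$ and $X^*\sim\nu$ exists if and only if
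\begin{equation}\label{eq:icv}
\int(x\wedge c)\,\nu(\dd x)\leq K_\mu(c)\qquad\text{for all }c\geq0.
\end{equation}
\end{enumerate}
In both cases the processes can be chosen continuous and starting in $0$. For every $F\in\C$, the maximum of $\E[F(X^*)]$ over all monotone dominated pairs with $G_\infty\sim\mu$ equals $\E[F(Y_\mu)]$.
\end{theorem}

\begin{remark}
Condition \eqref{eq:gushchin} is Gushchin's. Together with $\E[\xi]=\E[\gamma]<\infty$, it characterizes the terminal values of an integrable increasing process and its compensator \cite{Gushchin}. Part (a) is a variant of that theorem for dominated pairs, which we need for part (b) and for Theorem \ref{th:integral}. The necessity of \eqref{eq:icv} is the estimate on which the proof of \cite[Theorem 2.2]{GS} rests.
\end{remark}

\begin{remark}\label{rmk:examples}
Suppose that $\mu$ has a positive density $f$ on $(0,\infty)$ and that $y\define S/f$ is non-decreasing. Then
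\[
I(d)+cS(d)=\E\big[y(\gamma)\one_{\{\gamma\leq d\}}+c\one_{\{\gamma>d\}}\big],
\]
and the infimum over $d$ is $\E[y(\gamma)\wedge c]$. Hence $Y_\mu\sim y(\gamma)$. For $S(d)=(1+d)^{-\alpha}$ we get $Y_\mu\sim(1+\gamma)/\alpha$, so $\E[Y_\mu^p]/\E[\gamma^p]\to p^{-p}$ as $\alpha\downarrow p$. Since $\E[V^{-p}]=(1-p)^{-1}$, this recovers both sharpness results of \cite{GS}.

A jump of size $y(\gamma)$ at time $\gamma$ has compensator $t\wedge\gamma$ in its natural filtration. If $y$ is not monotone increasing, this jump need not be extremal. For the uniform law on $[0,1]$, for instance, $y(\gamma)=1-\gamma$, whereas $K_\mu(c)=c\wedge\frac12$ and thus $Y_\mu=\frac12$. The passage from $y(\gamma)$ to $Y_\mu$ is a convexification of the kind known as ironing in auction theory \cite{Myerson}.
\end{remark}

Next we describe all inequalities between $\E[\Phi(X^*)]$ and $\E[\Psi(G_\infty)]$. Let $\Phi\colon[0,\infty)\to[0,\infty)$ be non-decreasing with $\Phi(0)=0$. If $\int_1^\infty\Phi(s)s^{-2}\,\dd s=\infty$, then by Theorem \ref{th:main} the mean $\E[\Phi(X^*)]$ can be infinite even when $G_\infty=1$. We call $\Phi$ \emph{admissible} if this integral is finite, and then we define
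\[
\hat\Phi(y)\define\E[\Phi(y/V)],\qquad y\geq0.
\]
Since $\hat\Phi(y)=\Phi(0+)+\int_{(0,\infty)}(1\wedge (y/c))\,\Phi(\dd c)$ for $y>0$, we have $\hat\Phi\in\C$. For $F\in\C$ and $h\geq0$ let $F^\sharp(h)\define\sup_{y\geq0}(F(y)-hy)\in[0,\infty]$.

\begin{theorem}[Characterization of the integral inequalities]\label{th:integral}
Let $\Psi\colon[0,\infty)\to[0,\infty)$ be a Borel function.
\begin{enumerate}
\item[(a)] Let $F\in\C$. Then $\E[F(X^*)]\leq\E[\Psi(G_\infty)]$ holds for all monotone dominated pairs if and only if there is a non-increasing function $h\colon(0,\infty)\to[0,\infty)$ such that
\begin{equation}\label{eq:criterion}
F^\sharp(h(g))+\int_0^gh(u)\,\dd u\leq\Psi(g)\qquad\text{for all }g>0.
\end{equation}
\item[(b)] Let $\Phi$ be admissible. Then $\E[\Phi(X^*)]\leq\E[\Psi(G_\infty)]$ holds for all dominated pairs if and only if \eqref{eq:criterion} has such a solution for $F=\hat\Phi$.
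\end{enumerate}
\end{theorem}

For example, if $F(x)=x^p$ and $h(g)=F'(g/p)$, then the left-hand side of \eqref{eq:criterion} is $p^{-p}g^p$. Here are some further explicit constants.

\begin{corollary}[Sharp inequalities for general functions]\label{cor:constants}
Let $(X,G)$ be a dominated pair.
\begin{enumerate}
\item[(a)] For all $F\in\C$, $\kappa>0$ and finite stopping times $\tau$,
\[
\E[F(\kappa X_\tau)]\leq\frac{\kappa}{1-\e^{-\kappa}}\,\E[F(G_\tau)].
\]
For each $\kappa$, no smaller constant works for all $F\in\C$. In particular, monotone pairs satisfy $\E[F(X^*)]\leq\frac{\e}{\e-1}\E[F(G_\infty)]$, and $\frac{\e}{\e-1}$ is optimal.
\item[(b)] For all $c>0$ and $\Psi\in\C\setminus\{0\}$,
\[
\PP[X^*\geq c]\leq\frac{\E[\Psi(G_\infty)]}{\int_0^\infty\Psi(cu)\e^{-u}\,\dd u}.
\]
For each $c$ and each $\Psi$ there is a pair for which both sides equal $1$.
\item[(c)] Let $\Phi$ be admissible and positive on $(0,\infty)$, and let $k\define\sup_{y>0}\hat\Phi(y)/\Phi(y)$. The least $C\in[0,\infty]$ such that $\E[\Phi(X^*)]\leq C\,\E[\Phi(G_\infty)]$ for all dominated pairs satisfies $k\leq C\leq\frac{\e}{\e-1}k$. So an inequality of this form holds if and only if $k<\infty$.
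\end{enumerate}
\end{corollary}

\begin{remark}
Choosing $d$ in $K_\mu(c)$ is the ski rental problem, and $\e/(\e-1)$ is its randomized competitive ratio \cite{KMMO}. Sharp weak-type estimates for sums of non-negative random variables and their predictable projections were obtained by Os\k{e}kowski \cite{Osekowski}, and we claim no novelty for (b) when $\Psi$ is a power.
\end{remark}

Inequality \eqref{eq:lenglart} is a statement about the joint law of $X^*$ and $G_\infty$. In view of Theorems \ref{th:main} and \ref{th:monotone}(a), one might expect it to characterize that law. This is false, but it fails only by a bounded factor.

\begin{theorem}[Converse for the joint law]\label{th:joint}
Let $\xi$ and $\gamma$ be finite non-negative random variables such that
\begin{equation}\label{eq:quadrant}
c\,\PP[\xi>c,\ \gamma\leq d]\leq\E[\gamma\wedge d]\qquad\text{for all }c>0,\ d\geq0.
\end{equation}
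Then, on an extension of the probability space, there is a dominated pair with $G_\infty=\gamma$ and $X^*\geq\xi/11$ almost surely. The statement becomes false if $11$ is replaced by any number $C\in(0,4)$.
\end{theorem}

\begin{remark}
We do not know the optimal factor, which lies in $[4,11]$. Nor do we have an exact description of the joint laws of $(X^*,G_\infty)$ for non-monotone $X$.
\end{remark}

Finally, dominated pairs $(X_k,G_k)_{k\in\N_0}$ in discrete time are defined in the same way. For them the extremal laws can be approximated arbitrarily well without changing $\mu$.

\begin{corollary}[Discrete time]\label{cor:discrete}
Conditions \eqref{eq:main} and \eqref{eq:icv} remain necessary in discrete time. For every $\mu$ there is a sequence of discrete-time dominated pairs with $G_\infty\sim\mu$ whose suprema $X^*$ converge in law to $Y_\mu/V$, and a sequence of monotone ones whose suprema converge in law to $Y_\mu$. Theorem \ref{th:integral} and the inequalities of Corollary \ref{cor:constants} hold in discrete time, with the same optimal constants.
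\end{corollary}

\section{Proof of Theorem \ref{th:main}}

All our upper bounds follow from the next lemma, whose proof is Lenglart's stopping argument.

\begin{lemma}\label{lem:upper}
Let $(X,G)$ be a dominated pair, $\rho$ a stopping time with values in $[0,\infty]$ and $d\geq0$. Then
\[
\E\big[X_\rho\one_{\{\rho<\infty,\ G_\rho\leq d\}}\big]\leq\E[G_\rho\wedge d].
\]
\end{lemma}

\begin{proof}
Fix $d'>d$. The time $\sigma\define\inf\{t\geq0\mid G_t\geq d'\}$ is predictable. Hence there are bounded stopping times $\sigma_n\uparrow\sigma$ with $\sigma_n<\sigma$ on $A\define\{G_0<d'\}\in\F_0$. Domination gives
\[
\E[X_{\rho\wedge\sigma_n}\one_A]\leq\E[G_{\rho\wedge\sigma_n}\one_A]\leq\E[G_\rho\wedge d'].
\]
The event $\{\rho<\infty,\,G_\rho\leq d\}$ is contained in $A\cap\{\rho<\sigma\}$, so on this event $X_{\rho\wedge\sigma_n}=X_\rho$ for large $n$. Apply Fatou's lemma and let $d'\downarrow d$.
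\end{proof}

The second lemma contains all our constructions. The filtrations in its proof are of single jump type, and the description of their stopping times is standard, see \cite{GushchinJump}; we include the short argument. The function $a$ and the case $\gamma\neq\zeta$ are needed only for Theorem \ref{th:joint}.

\begin{lemma}\label{lem:construction}
Let $\HH$ be a sub-$\sigma$-field of a complete probability space $(\Omega,\F,\PP)$, and let $\zeta$ and $Y$ be finite, non-negative and $\HH$-measurable. Let $a\colon[0,\infty)\to[0,\infty)$ be right-continuous with $a(0)=0$, and assume
\begin{equation}\label{eq:budget}
a(d)\,\PP[\zeta>d]+\E[Y\one_{\{\zeta\leq d\}}]\leq\E[\zeta\wedge d]\qquad\text{for all }d\geq0.
\end{equation}
Then dominated pairs starting in $0$ with the following properties exist.
\begin{enumerate}
\item[(i)] A continuous monotone pair with $G_\infty=\zeta$ and $X^*=Y$.
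\item[(ii)] On an extension of the space, a continuous pair with $G_\infty=\zeta$ and $X^*=Y/V$, where $V$ is uniform on $(0,1)$ and independent of $\HH$.
\item[(iii)] Given finite random variables $\gamma\geq\zeta$ and $\eta\geq0$ with $c\,\PP[\eta>c\mid\HH]\leq Y$ a.s.\ for all $c>0$, a pair with $G_\infty=\gamma$ and $X^*=\eta\vee\sup_{t<\zeta}a(t)$, where $\sup\emptyset\define0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Stopping times.} Let $(\F_t^0)$ be a filtration, $\rho\geq0$ a random variable and $\G$ a $\sigma$-field. Suppose that, for each $t$, every event of $\F^0_t$ agrees on $\{t<\rho\}$ with an event of $\G$. We claim that for every stopping time $\tau$ of the usual augmentation of $(\F_t^0)$ there is a $\G$-measurable $\theta$ with values in $[0,\infty]$ such that, almost surely,
\begin{equation}\label{eq:stopping}
\theta=\tau\ \text{ on }\{\tau<\rho\},\qquad\theta\geq\rho\ \text{ on }\{\tau\geq\rho\}.
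\end{equation}
Indeed, for rational $q>0$ the event $\{\tau<q\}$ belongs to $\F_q^0$ up to a null set, so it agrees a.s.\ on $\{q<\rho\}$ with some $A_q\in\G$. Then $\theta(\omega)\define\inf\{q\mid\omega\in A_q\}$ satisfies \eqref{eq:stopping}.

\emph{The processes.} In all three cases, the generators of $\F^0_t$ include the events $H\cap\{\zeta\leq s\}$ with $H\in\HH$ and $s\leq t$, and we use the usual augmentation of $(\F_t^0)$. In case (i) there are no other generators, and
\[
X_t\define Y\big((t-\zeta)^+\wedge1\big),\qquad G_t\define t\wedge\zeta.
\]
In case (ii), let $B$ be a Brownian motion independent of $\HH$ and $N_u\define\exp(B_u-u/2)$. By Doob's maximal identity, $V\define1/\sup_uN_u$ is uniform on $(0,1)$. We add the variables $N_{(s-\zeta-1)^+}$, $s\leq t$, to the generators and set
\[
X_t\define Y\big((t-\zeta)^+\wedge1\big)N_{(t-\zeta-1)^+},\qquad G_t\define t\wedge\zeta.
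\]
In case (iii), we add the events $A\cap\{\zeta+\eta\leq s\}$ with $A\in\F$ and $s\leq t$, and set
\begin{align*}
X_t&\define a(t)\one_{\{t<\zeta\}}+(t-\zeta)\one_{\{\zeta\leq t<\zeta+\eta\}},\\
G_t&\define t\wedge\zeta+\big((t-\zeta-\eta)^+\wedge(\gamma-\zeta)\big).
\end{align*}
These processes are adapted and right-continuous, start in $0$, and have the stated suprema. Each $G$ is continuous and hence predictable.

\emph{Domination.} It is enough to prove $\E[X_\tau]\leq\E[\tau\wedge\zeta]$ for bounded stopping times $\tau$. Indeed, $\tau\wedge\zeta\leq G_\tau$, and the conditional inequality follows on replacing $\tau$ by $\tau\one_A$ with $A\in\F_0$.

In all three cases $\F_t^0$ is trivial on $\{t<\zeta\}$. By \eqref{eq:stopping} with $\rho=\zeta$, there is a constant $d\in[0,\infty]$ such that $\{\tau<\zeta\}=\{d<\zeta\}$ and $\tau\wedge\zeta=d\wedge\zeta$ almost surely. Therefore $\E[X_\tau\one_{\{\tau<\zeta\}}]\leq a(d)\PP[\zeta>d]$, where the right-hand side is read as $0$ for $d=\infty$. With this convention \eqref{eq:budget} extends to $d=\infty$ by monotone convergence. So it remains to show that
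\begin{equation}\label{eq:after}
\E[X_\tau\one_{\{\zeta\leq d\}}]\leq\E[Y\one_{\{\zeta\leq d\}}].
\end{equation}

In case (i) this holds because $X\leq Y$.

In case (ii), let $\G_u\define\HH\vee\sigma(B_v\mid v\leq u)$ and $\sigma\define(\tau-\zeta-1)^+$. For $u>0$, apply \eqref{eq:stopping} with $\rho=\zeta+1+u$ and $\G=\G_u$. It shows that $\{\sigma<u\}=\{\tau<\rho\}$ belongs to $\G_u$ up to a null set. Thus $\sigma$ is a bounded stopping time of the usual augmentation of $(\G_u)$, for which $N$ is a martingale. Hence $\E[N_\sigma\mid\HH]=1$, and \eqref{eq:after} follows from $X_\tau\leq YN_\sigma$.

In case (iii), apply \eqref{eq:stopping} with $\rho=\zeta+\eta$ and $\G=\HH$. On $\{\zeta\leq d\}=\{\zeta\leq\tau\}$ we obtain $X_\tau=\chi\one_{\{\chi<\eta\}}$, where $\chi\define(\theta-\zeta)^+$ is $\HH$-measurable and $\infty\cdot 0\define0$. For a regular conditional law of $\eta$, the bound $c\,\PP[\eta>c\mid\HH]\leq Y$ holds almost surely for all $c$ simultaneously, by right-continuity in $c$. Hence $\E[\chi\one_{\{\chi<\eta\}}\mid\HH]\leq Y$, which gives \eqref{eq:after}.
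\end{proof}

The third lemma turns a condition on two marginal laws into \eqref{eq:budget}. We write $Q_\mu(u)\define\inf\{x\geq0\mid\mu([0,x])\geq u\}$ for the quantile function of $\mu$.

\begin{lemma}\label{lem:coupling}
Let $\mu$ and $\nu$ satisfy \eqref{eq:icv}. Let $U$ be uniform on $(0,1)$, and set $\gamma\define Q_\mu(U)$ and $Y\define Q_\nu(U)$. Then $\E[Y\one_{\{\gamma\leq d\}}]\leq\E[\gamma\wedge d]$ for all $d\geq0$.
\end{lemma}

\begin{proof}
Put $u\define1-S(d)$, so that $\{\gamma\leq d\}=\{U\leq u\}$. For $u=0$ there is nothing to prove. For $0<u<1$ take $c\define Q_\nu(u)$. Then $Y\leq c$ on $\{U\leq u\}$ and $Y\geq c$ on $\{U>u\}$, so
\[
\E[Y\one_{\{\gamma\leq d\}}]+cS(d)=\E[Y\wedge c]\leq K_\mu(c)\leq I(d)+cS(d).
\]
For $u=1$ we have $\E[Y\wedge c]\leq K_\mu(c)\leq I(d)$ for all $c$, and we let $c\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $(X,G)$ be a dominated pair and $\rho\define\inf\{t\geq0\mid X_t>c\}$. On $\{X^*>c\}$ we have $\rho<\infty$ and $X_\rho\geq c$. So Lemma \ref{lem:upper} gives \eqref{eq:lenglart}, and hence \eqref{eq:main}.

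Conversely, fix $\mu$. By \eqref{eq:Y}, Lemma \ref{lem:coupling} applies to $\mu$ and the law of $Y_\mu$. It yields $\gamma\sim\mu$ and $Y\sim Y_\mu$ which satisfy \eqref{eq:budget} with $\zeta=\gamma$, $a=0$ and $\HH=\sigma(U)$. Lemma \ref{lem:construction}(ii) provides a continuous dominated pair with $G_\infty=\gamma$ and $X^*=Y/V$. By \eqref{eq:YV}, this pair attains the bound for every $c>0$. As $X^*$ is stochastically largest for this pair, it also maximizes $\E[\Phi(X^*)]$.

Now let $\nu$ be any law satisfying \eqref{eq:main}. By \eqref{eq:YV}, it is stochastically smaller than the law of $Y/V$. After extending the space, we can therefore find $\eta\sim\nu$ with $\eta\leq Y/V$. Then
\[
c\,\PP[\eta>c\mid\HH]\leq c\,\PP[V<Y/c\mid\HH]\leq Y,
\]
and Lemma \ref{lem:construction}(iii) gives a dominated pair with $G_\infty=\gamma$ and $X^*=\eta$.
\end{proof}

\section{Proof of Theorem \ref{th:monotone}}

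Every $F\in\C$ is the increasing limit of piecewise linear interpolants which are eventually constant. These are finite non-negative combinations of the functions $x\mapsto x\wedge c$. So for non-negative random variables $Z,Z'$ and a constant $C$,
\begin{equation}\label{eq:concave}
\E[Z\wedge c]\leq C\,\E[Z'\wedge c]\ \ \forall c>0
\quad\Longrightarrow\quad
\E[F(Z)]\leq C\,\E[F(Z')]\ \ \forall F\in\C.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:monotone}]
Let $(X,G)$ be a monotone dominated pair. Lemma \ref{lem:upper} with $\rho=n$ gives $\E[X_n\one_{\{G_\infty\leq d\}}]\leq\E[G_\infty\wedge d]$, and \eqref{eq:gushchin} follows as $n\to\infty$. If $G_\infty\sim\mu$, we deduce
\[
\E[X^*\wedge c]\leq\E[X^*\one_{\{G_\infty\leq d\}}]+c\,\PP[G_\infty>d]\leq I(d)+cS(d)
\]
for all $d\geq0$, which is \eqref{eq:icv}.

Sufficiency in (a) is Lemma \ref{lem:construction}(i) with $\HH=\sigma(\xi,\gamma)$, $Y=\xi$, $\zeta=\gamma$ and $a=0$. Sufficiency in (b) follows from (a) and Lemma \ref{lem:coupling}. Finally, \eqref{eq:Y}, \eqref{eq:icv} and \eqref{eq:concave} show that $\E[F(X^*)]\leq\E[F(Y_\mu)]$, and by (b) the law of $Y_\mu$ occurs.
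\end{proof}

\section{Proofs of Theorem \ref{th:integral} and Corollary \ref{cor:constants}}

\begin{proof}[Proof of Theorem \ref{th:integral}]
Fix the law $\mu$ of $G_\infty$. By Theorem \ref{th:main}, the maximum of $\E[\Phi(X^*)]$ is $\E[\Phi(Y_\mu/V)]=\E[\hat\Phi(Y_\mu)]$. By Theorem \ref{th:monotone}, this is also the maximum of $\E[\hat\Phi(X^*)]$ over monotone pairs. Thus (b) follows from (a).

\emph{Sufficiency in (a).} Let $h$ satisfy \eqref{eq:criterion}, and let $(X,G)$ be a monotone dominated pair. By \eqref{eq:gushchin} with $d=0$, we have $X^*=0$ on $\{G_\infty=0\}$. On $\{G_\infty>0\}$ we use
\[
F(X^*)\leq F^\sharp(h(G_\infty))+h(G_\infty)X^*.
\]
For $\ell>0$, the set $\{g>0\mid h(g)>\ell\}$ is an interval with endpoints $0$ and $d_\ell\in[0,\infty]$. Inequality \eqref{eq:gushchin} extends to $d=\infty$ by monotone convergence, so
\begin{align*}
\E[h(G_\infty)X^*\one_{\{G_\infty>0\}}]&\leq\int_0^\infty\E[X^*\one_{\{G_\infty\leq d_\ell\}}]\,\dd\ell\\
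&\leq\int_0^\infty\E[G_\infty\wedge d_\ell]\,\dd\ell=\E\Big[\int_0^{G_\infty}h(u)\,\dd u\Big].
\end{align*}
Together with \eqref{eq:criterion}, this gives $\E[F(X^*)]\leq\E[\Psi(G_\infty)]$.

\emph{Necessity in (a), finitely many points.} Assume that the inequality holds for all monotone dominated pairs, and fix $0=g_0<g_1<\dots<g_n$. For $h=(h_1,\dots,h_n)$ with $h_1\geq\dots\geq h_n\geq0$, set
\[
v_i(h)\define F^\sharp(h_i)+\sum_{j\leq i}h_j(g_j-g_{j-1}),\qquad i=1,\dots,n.
\]
Let $M\subset[0,\infty)^n$ be the set of vectors which are coordinatewise at least $v(h)$ for some such $h$. The function $F^\sharp$ is convex, lower semicontinuous, and finite for large arguments, and $h_1\leq v_1(h)/g_1$. Hence $M$ is non-empty, convex and closed. We claim that $\psi\define(\Psi(g_1),\dots,\Psi(g_n))\in M$.

Otherwise there is $m\in\R^n$ with
\begin{equation}\label{eq:separation}
\langle m,\psi\rangle<\inf_{v\in M}\langle m,v\rangle.
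\end{equation}
Since $M$ is closed under increasing coordinates, $m\geq0$. Increasing $m$ does not decrease the right-hand side of \eqref{eq:separation}, so we may assume that all $m_i>0$ and $\sum_im_i=1$. Let $\PP[\gamma=g_i]=m_i$, and consider
\[
w\define\sup\Big\{\sum_im_iF(y_i)\ \Big|\ y\in[0,\infty)^n,\ \sum_{i\leq k}m_iy_i\leq\E[\gamma\wedge g_k]\text{ for }k=1,\dots,n\Big\}.
\]
For feasible $y$, the variable $\xi$ which equals $y_i$ on $\{\gamma=g_i\}$ satisfies \eqref{eq:gushchin}. Theorem \ref{th:monotone}(a) and our assumption therefore give $w\leq\langle m,\psi\rangle$.

The objective is concave, the constraints are affine, and $y=0$ satisfies them strictly. By the Lagrange multiplier theorem for concave programs \cite[Section 8.3]{Luenberger}, there are $\lambda_1,\dots,\lambda_n\geq0$ such that
\[
w=\sup_{y\in[0,\infty)^n}\Big(\sum_im_iF(y_i)+\sum_k\lambda_k\Big(\E[\gamma\wedge g_k]-\sum_{i\leq k}m_iy_i\Big)\Big).
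\]
Put $h_i\define\sum_{k\geq i}\lambda_k$. Then $\sum_k\lambda_k(g_i\wedge g_k)=\sum_{j\leq i}h_j(g_j-g_{j-1})$, so the last display reads $w=\langle m,v(h)\rangle$. In particular $v(h)$ is finite and belongs to $M$. This contradicts \eqref{eq:separation} and proves the claim. Hence \eqref{eq:criterion} holds at $g_1,\dots,g_n$ for some step function which equals $h_i$ on $(g_{i-1},g_i]$ and $0$ on $(g_n,\infty)$.

\emph{Necessity in (a), all points.} The non-increasing functions $h\colon(0,\infty)\to[0,\infty]$ form a compact set in the product topology. Set $F^\sharp(\infty)\define0$. For fixed $g$, the left-hand side of \eqref{eq:criterion} is lower semicontinuous in $h$, because the integral is the supremum of its lower Riemann sums. So the functions which satisfy \eqref{eq:criterion} at $g$ form a closed set. By the previous step, any finitely many of these sets intersect. Hence they have a common element $h$, and $h$ is finite because $g\,h(g)\leq\Psi(g)$.
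\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:constants}]
For any $\mu$, any $c>0$ and almost every $t>0$,
\[
\frac{\dd}{\dd t}\big(\e^{t/c}I(t)\big)=\frac{\e^{t/c}}{c}\big(I(t)+cS(t)\big)\geq\frac{\e^{t/c}}{c}K_\mu(c).
\]
Integrating from $0$ to $d$ gives
\begin{equation}\label{eq:ski}
(1-\e^{-d/c})\,K_\mu(c)\leq I(d)\qquad\text{for all }c,d>0.
\end{equation}
Let $T$ be exponentially distributed with mean $1$. By Remark \ref{rmk:examples}, $Y_\mu=c$ if $\mu$ is the law of $cT$.

(a) Let $\mu$ be the law of $G_\tau$. Lemma \ref{lem:upper} gives $\E[X_\tau\wedge c]\leq I(d)+cS(d)$ for all $d$, that is, $\E[X_\tau\wedge c]\leq K_\mu(c)$. By \eqref{eq:ski} with $c=d/\kappa$,
\[
\E[(\kappa X_\tau)\wedge d]\leq\kappa K_\mu(d/\kappa)\leq\frac{\kappa}{1-\e^{-\kappa}}\,\E[G_\tau\wedge d].
\]
Now apply \eqref{eq:concave}. For monotone pairs, take $\kappa=1$ and $\tau=n\to\infty$. Equality holds for $F(x)=x\wedge\kappa$ and the pair of Lemma \ref{lem:construction}(i) with $\zeta=T$ and $Y=1$, at the time $\tau=T+1$.

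(b) Let $\mu$ be the law of $G_\infty$. As $\E[(cT)\wedge d]=c(1-\e^{-d/c})$, \eqref{eq:ski} and \eqref{eq:concave} give
\[
\frac{K_\mu(c)}{c}\,\E[\Psi(cT)]\leq\E[\Psi(G_\infty)].
\]
Moreover, $\PP[X^*\geq c]\leq K_\mu(c)/c$ by \eqref{eq:lenglart} and the continuity of $K_\mu$. For the extremal pair of Theorem \ref{th:main} with $G_\infty\sim cT$ we have $X^*=c/V\geq c$, and both sides equal $1$.

(c) By Theorem \ref{th:main}, Theorem \ref{th:monotone} and part (a),
\[
\E[\Phi(X^*)]\leq\E[\hat\Phi(Y_\mu)]\leq\frac{\e}{\e-1}\,\E[\hat\Phi(G_\infty)]\leq\frac{\e}{\e-1}\,k\,\E[\Phi(G_\infty)].
\]
For $\mu=\delta_y$ we have $Y_\mu=y$, so the extremal pair satisfies $\E[\Phi(X^*)]=\hat\Phi(y)$. Hence $C\geq k$.
\end{proof}

\section{Proof of Theorem \ref{th:joint}}

In the construction, $X$ first follows a deterministic curve which is high enough for most outcomes. The remaining outcomes leave the curve early, at times taken from a randomly shifted geometric grid. This is the randomized doubling device familiar from online algorithms.

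\begin{proof}[Proof of Theorem \ref{th:joint}]
\emph{The factor $11$ suffices.} By \eqref{eq:quadrant} with $d=0$, we have $\xi=0$ on $\{\gamma=0\}$. So we may assume $\E[\gamma]>0$. Let $S$ and $I$ belong to the law of $\gamma$. The function $I$ is an increasing bijection from $\{t\geq0\mid S(t)>0\}$ onto $[0,\E[\gamma])$; we denote its inverse by $I^{-1}$. We have
\begin{equation}\label{eq:quadrant2}
c\,\PP[\xi>c,\ I(\gamma)\leq s]\leq s\qquad\text{for all }c,s>0.
\end{equation}
For $s<\E[\gamma]$ this is \eqref{eq:quadrant} with $d=I^{-1}(s)$, and for $s\geq\E[\gamma]$ it follows by letting $d\to\infty$.

Set $r(t)\define I(t)/S(t)$ if $S(t)>0$, and $r(t)\define0$ otherwise. Then $r$ is right-continuous and $r(0)=0$. Let $W$ be uniform on $[0,1)$ and independent of $(\xi,\gamma)$. Define
\[
D\define\Big\{\gamma>0,\ \xi>4\sup_{t<\gamma}r(t)\Big\},\qquad
D_j\define D\cap\{2^{j+W}<I(\gamma)\leq2^{j+1+W}\},\quad j\in\Z.
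\]
Up to a null set, the $D_j$ form a partition of $D$. Put
\[
\zeta\define I^{-1}(2^{j+W}),\qquad Y\define\frac{2^{j+1+W}}{11\,\PP[D_j\mid W]}\qquad\text{on }D_j,
\]
and $\zeta\define\gamma$, $Y\define0$ outside $D$. Then $\zeta\leq\gamma$. Let $\HH$ be generated by $W$, $\zeta$ and the events $D_j$, and let $\eta\define\xi\one_D/11$ and $a\define4r/11$. We check the assumptions of Lemma \ref{lem:construction}(iii).

On $D_j$, the trace of $\HH$ is that of $\sigma(W)$. So on $D_j$, by \eqref{eq:quadrant2} and the independence of $W$,
\[
c\,\PP[\eta>c\mid\HH]=\frac{c\,\PP[\{\xi>11c\}\cap D_j\mid W]}{\PP[D_j\mid W]}\leq Y.
\]
Outside $D$, both sides vanish.

It remains to verify \eqref{eq:budget}. Write $\beta\define1/\log2$. On $D_j$, the inequality $\zeta\leq d$ is equivalent to $2^{j+W}\leq I(d)$. Therefore
\begin{equation}\label{eq:cost}
\E[Y\one_{\{\zeta\leq d\}}]\leq\frac2{11}\sum_{j\in\Z}\E\big[2^{j+W}\one_{\{2^{j+W}\leq I(d)\}}\big]
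=\frac2{11}\int_\R2^v\one_{\{2^v\leq I(d)\}}\,\dd v=\frac{2\beta}{11}I(d).
\end{equation}
Next, fix $t>0$ with $S(t)>0$. Let $L$ be the smallest number of the form $2^{j+W}$ which exceeds $I(t)$. It is a function of $W$, and $\log_2(L/I(t))$ is uniform on $(0,1]$, so $\E[L]=\beta I(t)$. On $\{\zeta\leq t<\gamma\}$, some $D_j$ with $2^{j+W}\leq I(t)$ occurs. On this event we thus have $\xi>4r(t)$ and $I(\gamma)\leq L$. By \eqref{eq:quadrant2},
\[
\PP[\zeta\leq t<\gamma]\leq\frac{\E[L]}{4r(t)}=\frac\beta4S(t).
\]
Hence $\PP[\zeta>t]\geq(1-\beta/4)S(t)$ for all $t>0$, and so $\E[\zeta\wedge d]\geq(1-\beta/4)I(d)$. Using \eqref{eq:cost} and $\PP[\zeta>d]\leq S(d)$, we arrive at
\[
a(d)\,\PP[\zeta>d]+\E[Y\one_{\{\zeta\leq d\}}]\leq\frac{4+2\beta}{11}\,I(d)\leq\Big(1-\frac\beta4\Big)I(d)\leq\E[\zeta\wedge d].
\]
The middle inequality holds because $\beta=1.442\ldots<28/19$.

Lemma \ref{lem:construction}(iii) now gives a dominated pair with $G_\infty=\gamma$. On $D$ we have $X^*\geq\eta=\xi/11$. Outside $D$ we have $X^*\geq\frac4{11}\sup_{t<\gamma}r(t)\geq\xi/11$.

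\medskip
\emph{No factor below $4$ suffices.} Let $\PP[\gamma=1]=\frac12$ and $\PP[\gamma>d]=\frac1{2\sqrt d}$ for $d\geq1$. Then $I(d)=\sqrt d$ for $d\geq1$. Set $\xi\define8\gamma\one_{\{\gamma>1\}}$. Given $c>0$, let $s\define(c/8)\vee1$. The left-hand side of \eqref{eq:quadrant} vanishes for $d\leq s$. For $d>s$ it is at most
\[
4s\Big(\frac1{\sqrt s}-\frac1{\sqrt d}\Big)=\sqrt d-\frac{(\sqrt d-2\sqrt s)^2}{\sqrt d}\leq I(d).
\]
So \eqref{eq:quadrant} holds.

Suppose that a dominated pair satisfies $G_\infty=\gamma$ and $X^*\geq\xi/C$ with $0<C<4$. Choose $\lambda\in(2,8/C)$ and define
\[
\rho\define\inf\{t\geq0\mid X_t>\lambda(G_t\vee1)\},\qquad\Gamma\define G_\rho,\qquad J(d)\define\int_1^d\PP[\Gamma>t]\,\dd t.
\]
On $\{\gamma>1\}$ we have $X^*>\lambda\gamma$. Hence $\rho<\infty$ there, and $X_\rho\geq\lambda(\Gamma\vee1)$ by right-continuity. Note also that $\{\Gamma>1\}\subset\{\gamma>1\}$. For $d\geq1$, Lemma \ref{lem:upper} gives
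\[
\lambda\Big(\frac12+J(d)-d\,\PP[\Gamma>d]\Big)=\lambda\,\E\big[(\Gamma\vee1)\one_{\{\gamma>1,\ \Gamma\leq d\}}\big]\leq\E[\Gamma\wedge d]\leq1+J(d).
\]
With $\delta\define(\lambda/2-1)/(\lambda-1)>0$, this means
\[
J'(d)\geq\frac{\lambda-1}{\lambda d}\,\big(J(d)+\delta\big)\qquad\text{for almost all }d\geq1.
\]
It follows that $J(d)+\delta\geq\delta\,d^{1-1/\lambda}$. On the other hand, $\Gamma\leq\gamma$ implies $J(d)\leq\sqrt d$. Since $1-1/\lambda>1/2$, these bounds contradict each other for large $d$.
\end{proof}

\section{Proof of Corollary \ref{cor:discrete}}

\begin{proof}[Proof of Corollary \ref{cor:discrete}]
As in \cite{GS}, a discrete-time dominated pair becomes a continuous-time one if the processes and the filtration are kept constant on each interval $[k,k+1)$. Thus all our upper bounds hold in discrete time.

For the approximation, fix $\varepsilon>0$. Let $\gamma\define Q_\mu(U)$ and $\zeta\define\varepsilon\lfloor\gamma/\varepsilon\rfloor$, and let $\mu_\varepsilon$ be the law of $\zeta$. From $\gamma-\varepsilon<\zeta\leq\gamma$ we get
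\[
I(d+\varepsilon)-\varepsilon+cS(d+\varepsilon)\leq\E[\zeta\wedge d]+c\,\PP[\zeta>d]\leq I(d)+cS(d).
\]
Hence $K_\mu-\varepsilon\leq K_{\mu_\varepsilon}\leq K_\mu$. The derivatives of these concave functions converge wherever $K_\mu$ is differentiable, so $Y_{\mu_\varepsilon}\to Y_\mu$ in law as $\varepsilon\downarrow0$.

Since $\zeta=Q_{\mu_\varepsilon}(U)$ almost surely, Lemma \ref{lem:coupling} gives a $\sigma(U)$-measurable $Y\sim Y_{\mu_\varepsilon}$ which satisfies \eqref{eq:budget} with $a=0$. Take $\HH=\sigma(U)$. In the monotone case, let $X$ be the process from Lemma \ref{lem:construction}(i). In the general case, let $X$ be the process from Lemma \ref{lem:construction}(iii) with $\eta=Y/V$, where $V$ is uniform and independent of $U$. In both cases we proved $\E[X_\tau]\leq\E[\tau\wedge\zeta]$ for bounded stopping times $\tau$. Define
\[
X^\varepsilon_k\define X_{k\varepsilon},\qquad G^\varepsilon_k\define(k\varepsilon)\wedge\gamma,\qquad\F^\varepsilon_k\define\F_{k\varepsilon},\qquad k\in\N_0.
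\]
On $\{\zeta>(k-1)\varepsilon\}$ we have $G_k^\varepsilon=k\varepsilon$, and on the complement $\gamma$ is known at time $(k-1)\varepsilon$. So $G^\varepsilon$ is predictable. As $G_k^\varepsilon\geq(k\varepsilon)\wedge\zeta$ and both processes start in $0$, the pair is dominated. Furthermore, $G_\infty^\varepsilon=\gamma$. The supremum of $X^\varepsilon$ equals $Y$ in the monotone case, and it lies within $\varepsilon$ of $Y/V$ in the general case. This proves the convergence in law.

Functions in $\C$ are lower semicontinuous. A non-decreasing $\Phi$ with $\Phi(0)=0$ is bounded below by its left-continuous version, which is lower semicontinuous and gives the same value of $\E[\Phi(Y_\mu/V)]$. So the suprema of $\E[\Phi(X^*)]$ and $\E[F(X^*)]$ for given $\mu$ are the same as in continuous time. The remaining assertions follow.
\end{proof}

\end{document}
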